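# Polynomial bounds for the Flipper game

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gajarský et al. proved that a graph class is monadically stable if and only if, for every radius $r$, Flipper wins the Flipper game on its members in a bounded number of rounds. We prove a quantitative form of this theorem for individual graphs. Suppose that $G$ has Littlestone dimension at most $d$ and that walks of length $O(r)$ encode no $t\times t$ grid in $G$. Then Flipper wins within $(rdt)^{O(dr^2)}$ rounds. For every fixed $r\ge2$ this is optimal up to a constant factor in the exponent.

The proof has two parts. The first shows that on every graph, the length of the game is polynomially equivalent to the larger of two parameters: the Littlestone dimension, and the $\mathbb F_2$-rank of the flips needed to separate a prescribed vertex set. The radius changes by a constant factor, and the degree of the polynomial is $O(r)$, which is optimal. The second part bounds the rank of separating flips in graphs without large grids.

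## 1 Introduction

A graph class is *monadically stable* if no first-order formula defines arbitrarily long linear orders in vertex-colorings of its members. It is *monadically dependent* if no formula defines all graphs in this way [BS85]. Both properties have combinatorial descriptions in terms of flips, and both lead to fixed-parameter algorithms for first-order model checking [DEM+24, DMT26]. This paper studies the constants in one such description.

**Flipper game.** The *atomic flip* $(A,B)$ complements the adjacency of all pairs of distinct vertices with one end in $A$ and the other in $B$. In a round of the radius-$r$ Flipper game, Flipper applies one atomic flip. Localizer then replaces the current graph by the subgraph induced by one of its balls of radius $r$. The current vertex set is the *arena*, and Flipper wins when it is a singleton. Let $\operatorname{frk}_r(G)$ be the number of rounds he needs on $G$. The game is a dense counterpart of the Splitter game [GKS17]. It was introduced by Gajarský, Mählmann, McCarty, Ohlmann, Pilipczuk, Przybyszewski, Siebertz, Sokołowski and Toruńczyk.

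**Theorem 1.1 ([GMM+23]).** *A graph class $\mathscr C$ is monadically stable if and only if $\operatorname{frk}_r$ is bounded on $\mathscr C$ for every $r$.*

Later work gave canonical strategies [OPPT23], an extension to relational structures [PT25], and versions for biclique-free and co-matching-free classes [DDM+26, MS26]. The length of the game governs the recursion depth in model checking [DEM+24] and the bounds for flip-packability [Ele26]. However, one proof of Theorem 1.1 uses compactness, and the other inherits its constants from the indiscernible sequences of [DMST23]. To our knowledge, no polynomial bound in terms of the obstructions to monadic stability was known for general graphs.

**Main result.** We use two obstructions. The *Littlestone dimension* $\dim(G)$, also called the branching index, is the largest depth of a complete binary decision tree, with questions of the form "is $v$ adjacent to $u$?", in which every leaf is reached by some vertex $v$. It is bounded on a class exactly when the class excludes a semi-induced half-graph [Hod93, Lemma 6.7.9].

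The second obstruction is a finite version of the pre-coding configurations of [BL21]. Let $M$ be the adjacency matrix of $G$ over $\mathbb F_2$. For $\sigma\in\mathbb F_2^\ell$, a *$\sigma$-walk* is a sequence $v_0,\dots,v_\ell$ of vertices, possibly with repetitions, such that $M(v_{s-1},v_s)=\sigma_s$ for all $s$.

**Definition.** A *grid of depth $\ell\ge1$ and order $t$* consists of a vector $\sigma\in\mathbb F_2^{2\ell}$ and vertex sets $V_0,\dots,V_{2\ell}$, which need not be disjoint. The sets $V_0=\{a_1,\dots,a_t\}$ and $V_{2\ell}=\{b_1,\dots,b_t\}$ have $t$ elements each, and $V_\ell=\{c_{ij}: i,j\in[t]\}$. For all $i,j$, we require that some $\sigma$-walk in $V_0\times\dots\times V_{2\ell}$ has $v_\ell=c_{ij}$, and that every such walk starts at $a_i$ and ends at $b_j$.

The basic example is a subdivided $K_{t,t}$. By shrinking $V_\ell$, one can make the relation "some $\sigma$-walk through the layers joins $a_i$ to $b_j$" equal to any bipartite graph. Hence grids of a fixed depth have bounded order in every monadically dependent class. The following theorem therefore implies the forward direction of Theorem 1.1. Constants hidden in $O(\cdot)$ and $\Omega(\cdot)$ are absolute throughout.

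**Theorem 1.2.** *Let $r,d\ge1$ and $t\ge2$. If $\dim(G)\le d$ and $G$ has no grid of order $t$ and depth at most $64(r+1)$, then*
$$\operatorname{frk}_r(G)\le (rdt)^{O(dr^2)}.$$
*Moreover, there is a constant $C$ such that for all $d\ge26$ and $t\ge Cd^4$, some graph $G$ has $\dim(G)\le d$, has no grid of order $t$ of any depth, and satisfies $\operatorname{frk}_r(G)\ge t^{\Omega(d)}$ for all $r\ge2$.*

Thus, in this range and for fixed $r\ge 2$, the worst-case length of the game is $t^{\Theta(d)}$. Both hypotheses are needed: either obstruction forces a number of rounds polynomial in its size (Section 3).

**Separating one set.** A graph on $V(G)$ is a *rank-$k$ flip* of $G$ if its adjacency matrix agrees, off the diagonal, with $M+F$ for a symmetric matrix $F$ of $\mathbb F_2$-rank at most $k$. Let $\operatorname{sep}_r(G)$ be the least $k\ge2$ with the following property:

> For every $L\subseteq V(G)$ with $|L|\ge2$, there is a rank-$k$ flip of $G$ in which every ball of radius $r$ misses at least $|L|/k$ vertices of $L$.

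This is a numerical version of the flip-separability of Bonnet et al. [BBE+25]. The upper bound in Theorem 1.2 follows by composing the next two theorems with $R=2r+2$.

**Theorem 1.3.** *Let $G$ have at least two vertices, let $r\ge1$, and let $d=\max(1,\dim(G))$. Then*
$$\operatorname{frk}_r(G)\le\big(r\,d\,\operatorname{sep}_{2r+2}(G)\big)^{O(r)}.$$
*Conversely, $\dim(G)\le7\operatorname{frk}_2(G)$ and $\operatorname{sep}_r(G)\le15r\operatorname{frk}_{4r}(G)^2$.*

**Theorem 1.4.** *Let $R,d\ge1$ and $t\ge2$. If $\dim(G)\le d$ and $G$ has no grid of order $t$ and depth at most $32R$, then $\operatorname{sep}_R(G)\le(Rdt)^{O(dR)}$.*

Theorem 1.3 also applies beyond monadic stability. By the main theorem of [BBE+25], for every monadically dependent class and every $R$, a bounded number of atomic flips makes every $R$-ball contain at most half of a prescribed set of two or more vertices. So $\operatorname{sep}_R$ is bounded on the class. With Proposition 3.1 this gives the following.

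**Corollary 1.5.** *For every monadically dependent class $\mathscr C$ and every $r\ge2$, there is $c$ such that all $G\in\mathscr C$ satisfy*
$$\dim(G)/7\le\operatorname{frk}_r(G)\le c\,(\dim(G)+1)^{O(r)}.$$

Similarly, a graph of rank-width $w$ has $\operatorname{sep}_R\le\max(3,2w)$ for all $R$. Indeed, some cut of a rank decomposition has at least a third of $L$ on each side, and deleting its edges is a rank-$2w$ flip. Proposition 4.1 shows that the exponent $O(r)$ in Theorem 1.3 and Corollary 1.5 is optimal already for bounded rank-width.

We do not determine the joint dependence on $d$ and $r$ in Theorem 1.2; the true exponent may be $O(dr)$. We also do not bound the time needed to compute Flipper's moves.

**Proof of Theorem 1.3.** Flipper tries to name a short list containing every vertex that can survive. It is easy to name a list within distance $r+2$ of the survivors. He then lowers this distance one unit at a time, by producing many lists and separating their union from the arena. Distances are measured in digraphs that record the errors of linear predictions of neighborhoods. An online learning argument shows that polynomially many lists suffice at each step.

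**Proof of Theorem 1.4.** If a set cannot be separated, we collect short paths between its vertices in a long sequence of flips. We pass to a subfamily in which independent paths rarely interact and the pairs of endpoints form an expander. A random concatenation of a constant number of these paths has nearly independent ends, and such walks assemble into a grid.

**Organization.** Part I contains the preliminaries and all lower bounds. Part II proves the upper bound in Theorem 1.3, and Part III proves Theorem 1.4. Parts II and III are independent.

# Part I. Prelude

We fix notation, show how Localizer uses each obstruction, and construct the extremal examples.

## 2 Preliminaries

Graphs are finite and simple and have at least two vertices. We write $V=V(G)$, and $M[X,Y]$ for the submatrix of $M$ with rows $X$ and columns $Y$. Ranks are over $\mathbb F_2$. We identify a vertex with its row when we say that it *agrees* with a function $V\to\mathbb F_2$ on a set.

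### 2.1 Littlestone dimension

For $X\subseteq V$, define $\dim X$ like $\dim(G)$, but require every leaf to be reached by a vertex of $X$. Put $\dim\emptyset=-1$. This quantity is monotone in $X$, and $\dim X=0$ means that $X$ is nonempty and all its rows are equal.

Let $X\neq\emptyset$ and $u\in V$. The sets $X\cap N(u)$ and $X\setminus N(u)$ cannot both have dimension $\dim X$. So we can fix a function $h_X\colon V\to\mathbb F_2$ such that
$$X^u:=\{v\in X: M(v,u)\ne h_X(u)\}\quad\text{satisfies}\quad\dim X^u<\dim X\quad\text{for all }u. \tag{1}$$
This is the predictor of Littlestone's algorithm [Lit88].

The VC-dimension is at most $\dim(G)$. By the Sauer–Shelah lemma, $M[V,Y]$ therefore has at most $(|Y|+1)^{\dim(G)}$ distinct rows.

If $G$ has no $K_{s,s}$ subgraph, then $\dim(G)<2s$. Indeed, in a tree of depth $2s$, answering "yes" $s$ times gives $s$ distinct vertices with at least $2^s$ common neighbors.

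### 2.2 Flips of low rank

Let $a,b,c$ be the indicator vectors of $A$, $B$ and $A\cap B$. Off the diagonal, the atomic flip $(A,B)$ adds $ab^T+ba^T+cc^T$ to $M$. So $k$ atomic flips give a rank-$3k$ flip.

Conversely, every rank-$k$ flip is a sequence of at most $k$ atomic flips. If $F(x,x)=1$ and $a$ is column $x$ of $F$, then $F+aa^T$ has rank smaller by one, and $aa^T$ is one atomic flip. If the diagonal is zero and $F(x,y)=1$, let $a,b$ be columns $x,y$. Then $F+ab^T+ba^T$ has rank smaller by two, and $ab^T+ba^T$ is the sum of two atomic flips.

Isolating $s$ vertices is a rank-$2s$ flip.

We say that the game is *in position $A$* if the current graph is $G[A]$. In this position Flipper can *probe* a rank-$k$ flip $H$ of $G$ or of $G[A]$. He applies it in $k$ rounds and undoes it in $k$ more, padding with empty flips if needed. This is the device of move pairs from [GMM+23]. The result is a position $A'\subseteq A$ contained in an $r$-ball of $H$ whose center Flipper knows.

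## 3 Obstructions to a short game

The first two propositions give the converse bounds in Theorem 1.3.

**Proposition 3.1.** *For $r\ge2$ we have $\dim(G)\le7\operatorname{frk}_r(G)$.*

*Proof.* Fix a strategy that wins in $k\ge1$ rounds. We describe a learner that is shown vertices $u$ one at a time and predicts $M(v,u)$ for a hidden vertex $v$. It simulates a play in which $v$ stays in the arena, pausing before each move of Localizer. For each flip $(A,B)$ it is told whether $v\in A$ and whether $v\in B$. This is at most $2k$ bits of advice.

The learner maintains that it knows $M(v,u)$ for every $u$ outside the arena. For $u$ in the arena, it predicts as if $u$ were distinct from $v$ and nonadjacent to $v$ in the current graph. After a mistake at $u$, it lets Localizer choose the ball around $u$. This ball contains $v$ and all its current neighbors, so the predictions for the discarded vertices were correct. Once the arena is $\{v\}$, the learner knows $v$. Hence it makes at most $k$ mistakes.

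Run the learner along a decision tree of depth $d=\dim(G)$. The leaf of $v$ is determined by the advice and the times of the mistakes. So $2^d\le4^k\sum_{i\le k}\binom di$. For $d\ge7k$ the right side is at most $(4ed/k)^k<2^d$. ∎

**Proposition 3.2.** *We have $\operatorname{sep}_r(G)\le15r\operatorname{frk}_{4r}(G)^2$.*

*Proof.* Let $k=\operatorname{frk}_{4r}(G)$ and $K=15rk^2$, and let $|L|\ge2$. Let Flipper play optimally. Write $A_i$ for the arena after round $i$, and $H_i$ for the graph on $V$ obtained from $G$ by his first $i$ flips.

Put $Y_0=L$. In round $i$, Localizer looks for a vertex $c_i$ whose $2r$-ball in $H_i[A_{i-1}]$ misses fewer than $|L|/K$ vertices of $Y_{i-1}$. She plays $c_i$ and lets $Y_i$ be the intersection of $Y_{i-1}$ with this ball. While she succeeds and $i\le k$, we have $|A_i|\ge|Y_i|>|L|/2\ge1$. So she fails in some round $i\le k$.

For $0\le s\le2r$, let $B_s$ be the intersection, over $j<i$, of the $(2r+s)$-balls around $c_j$ in $H_j[A_{j-1}]$. An empty intersection is $V$. Then $Y_{i-1}\subseteq B_0$ and $B_{2r}=A_{i-1}$.

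Let $s<2r$ and $u\notin B_{s+1}$, and take the first $j$ whose $(2r+s+1)$-ball misses $u$. Then $u\in A_{j-1}$, and $u$ has no $H_j$-neighbor in $B_s$. Since $H_i$ is a rank-$3k$ flip of $H_j$, the adjacency matrix of $H_i$ has rank at most $3k^2$ on $B_s\times(V\setminus B_{s+1})$.

Delete from $H_i$ all edges between $B_s$ and $V\setminus B_{s+1}$, for all $s<2r$. They lie in the disjoint blocks $(B_s\setminus B_{s-1})\times(V\setminus B_{s+1})$ and their transposes, where $B_{-1}=\emptyset$. So the resulting graph $H$ is a flip of $G$ of rank at most $3k+12rk^2\le K$.

An $r$-ball of $H$ that contains some $y\in Y_{i-1}$ lies in the $2r$-ball of $H$ around $y$. That ball stays inside $B_{2r}$, so it lies in a $2r$-ball of $H_i[A_{i-1}]$. It therefore misses at least $|L|/K$ vertices of $L$. Every other $r$-ball misses all of $Y_{i-1}$. ∎

**Proposition 3.3.** *If $G$ has a grid of depth $\ell$ and order $t$, then $t=O(\ell^2\operatorname{sep}_{6\ell}(G)^2)$.*

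*Proof.* Let $k=\operatorname{sep}_{6\ell}(G)$ and $u=2\ell(k+1)+1$, and suppose $t\ge u^2+u$. Let $H$ be any rank-$k$ flip, given by $M+F$.

Match any $u$ of the $a_i$ with any $u$ of the $b_j$, and choose a walk of the grid for each matched pair. By the definition of a grid, the $u\times u$ matrix of $M$ between two consecutive positions of these walks is the identity or its complement. In $M+F$ it differs from the identity by rank at most $k+1$. The product of these $2\ell$ matrices is therefore nonzero. So some chosen $a_i$ and $b_j$ are *close*, meaning within distance $2\ell$ in $H$.

It follows that any $u$ vertices on one side are together close to more than $t-u$ vertices on the other. In particular some $b_j$ is close to at least $u$ of the $a_i$. Applying the observation twice more, the $6\ell$-ball around $b_j$ misses fewer than $u<t/k$ vertices of $L=\{a_1,\dots,a_t\}$. This contradicts the definition of $k$. ∎

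## 4 Optimality of the exponents

The first example is modeled on the lower bounds for weak coloring numbers in [GKR+18].

**Proposition 4.1.** *Let $r\ge9$, $\rho=\lfloor(r-3)/6\rfloor$ and $b\ge2$. There is a graph $G$ of rank-width at most $\rho^2$ with $\dim(G)\le2\rho b+1$ and $\operatorname{frk}_r(G)\ge b^\rho$.*

*Proof.* Let $N=b^\rho$. Call distinct $i,j\in\{0,\dots,N\}$ *linked* if, for some $0\le s<\rho$, both are multiples of $b^s$ and lie in a common interval $[qb^{s+1},(q+1)b^{s+1}]$. Any $i<j$ are joined by an increasing sequence of at most $2\rho+1$ links. To find it, round $i$ up and $j$ down to multiples of $b,b^2,\dots$ for as long as the two values do not cross, and link the last two values.

Take a complete rooted tree with levels $0,\dots,N$ and branching $3\cdot4^{(N+1)N}$. In $G$, join a vertex to an ancestor whenever their levels are linked. Each vertex is adjacent to at most $\rho b$ ancestors. So $G$ has no $K_{\rho b+1,\rho b+1}$, which bounds $\dim(G)$.

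Let $U$ be a union of child subtrees of a node at level $m$. Consider a vertex of $U$ at level $j$. Its neighborhood outside $U$ is determined by the set of $s<\rho$ with $b^s\mid j$ and $j\le(\lfloor m/b^{s+1}\rfloor+1)b^{s+1}$. This set is an interval, so $U$ has cut-rank at most $\rho^2$. A binary refinement of the tree is thus a rank decomposition of width at most $\rho^2$.

After $i$ rounds, Localizer keeps in the arena a complete subtree with levels $i,\dots,N$. On it, membership in each flipped set depends only on the level. After a new flip she restores this property by a bottom-up pigeonhole argument, dividing the branching by $4^{N+1}$. She then plays a child $y$ of the root and keeps its subtree.

We check that this subtree lies in the $r$-ball around $y$. Let $p$ be an ancestor of $q$ in it, with linked levels. Either $pq$ is still an edge, or the adjacency between these two levels has been complemented. In the latter case, take two further vertices $p',p''$ at the level of $p$ and a descendant $q'$ of $p''$ at the level of $q$. Then $p,q',p',q$ is a path in the current graph. So every descendant of $y$ is within distance $3(2\rho+1)\le r$ of $y$, and Localizer survives $N-1$ rounds. ∎

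**Proof of the lower bound in Theorem 1.2.** Put $\delta=\lfloor(d-2)/4\rfloor\ge6$, $\tau=\lfloor\sqrt t\rfloor$ and $n=\tau^\delta$. Let $G$ be the random graph $G(n,1/\tau)$. For $0\le\kappa\le n$ put $u_\kappa=\lceil2\tau(\kappa+2\ln n)\rceil$. With positive probability, both of the following hold:

- $G$ has no $K_{s,s}$ for $s=2\delta+1$. The expected number of copies is at most $n^{2s}\tau^{-s^2}=\tau^{-s}$.
- For every $\kappa$, any disjoint sets $U,W$ of size $u=u_\kappa$ have $\operatorname{rank}M[U,W]>\kappa$. For one $\kappa$ this fails with probability at most $n^{2u}2^{2u\kappa}e^{-u^2/\tau}\le n^{-2}$.

Fix such a graph. The first property gives $\dim(G)\le d$.

In a grid of order $t$, choose for each $i$ a walk through $c_{i1}$. The matrix between the predecessors of the $c_{i1}$ and the $c_{i1}$ themselves is the identity or its complement. It contains a constant submatrix with disjoint sides of size $\lfloor t/4\rfloor$. Hence $t=O(u_0)=O(d\sqrt t\log t)$, which is false for $t\ge Cd^4$.

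Finally, let $k=\lfloor\tau^{\delta/2-2}\rfloor$ and $u=u_{3k}=O(\sqrt n/\tau)$. During the first $k$ rounds, the current graph has an edge between any two disjoint $u$-sets. If the arena has at least $u^2+2u$ vertices, some vertex therefore has degree at least $u$, and its $2$-ball misses fewer than $u$ vertices. Localizer plays this vertex. As $n\ge ku+u^2+2u$, she survives $k=t^{\Omega(d)}$ rounds. ∎

# Part II. From separation to a winning strategy

In this part we prove the upper bound in Theorem 1.3. Fix $G$, $r$ and $d$ as there, and put
$$\ell=r+2,\qquad k=\operatorname{sep}_{r+\ell}(G).$$
For an integer $w$, define
$$m=dw+1,\qquad p=(2w+2)^{d+2},\qquad N=(3m)^\ell(2\ell w+2)^{2d},\qquad N^*=p(N+p+1)^d.$$
Then $\ln N^*=O(d^2r\log(2rdw))$. So we can fix $w=(rdk)^{O(1)}$ with
$$k(k\ln N^*+2)\le w. \tag{2}$$

## 5 Cutting off and predicting

The cost of separating a set from the arena is logarithmic in its size.

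**Lemma 5.1.** *Let $L\subseteq V$ with $|L|\le N^*$. From any position, within $2w$ rounds, Flipper can either win or reach a position $A$ and name sets $A\subseteq B_0\subseteq\dots\subseteq B_\ell\subseteq V\setminus L$ with*
$$\operatorname{rank}M[B_s,V\setminus B_{s+1}]\le w\qquad(0\le s<\ell).$$

We call this *cutting off* $L$. In particular, it ensures $\operatorname{rank}M[L,A]\le w$.

*Proof.* Put $L_0=L$. While $|L_i|\ge2$, Flipper probes a rank-$k$ flip $H_i$ of $G$ in which every $(r+\ell)$-ball misses at least $|L_i|/k$ vertices of $L_i$. Let $c_i$ be the resulting center, and let $L_{i+1}$ be the part of $L_i$ within distance $r+\ell$ of $c_i$ in $H_i$.

If a single vertex $x$ remains, he finally probes the flip that isolates $x$. Either he wins, or $x$ lies in no ball around the new center. There are at most $k\ln N^*+2$ probes, so by (2) at most $2w$ rounds.

Let $B_s$ be the intersection, over all probes, of the $(r+s)$-balls around $c_i$ in $H_i$. Then $B_\ell\cap L=\emptyset$. A vertex outside the $i$th ball of radius $r+s+1$ has no $H_i$-neighbor in $B_s$. The columns of all such vertices have rank at most $k$ on $B_s$. Summing over $i$ gives rank at most $w$. ∎

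Next we represent the predictors $h_X$ by actual rows. Related representations appear in [HLM21]. The alternating construction below follows the domination lemma of [GMM+23].

**Lemma 5.2.** *For every nonempty $X\subseteq V$, one of the following holds.*

1. *There is $T_X\subseteq V$ with $|T_X|\le p$ such that no $v\in X$ agrees with $h_X$ on $T_X$.*
2. *There is $R_X\subseteq X$ with $|R_X|\le p$ such that, on every set of at most $w+1$ vertices, some $v\in R_X$ agrees with $h_X$.*

*Proof.* Choose $v_1,U_1,v_2,U_2,\dots$ for as long as possible, as follows. The vertex $v_i\in X$ agrees with $h_X$ on $U_1\cup\dots\cup U_{i-1}$. The set $U_i$ has size at most $w+1$, and none of $v_1,\dots,v_i$ agrees with $h_X$ on it.

We claim that in any such sequence of $n=(2w+2)^e$ pairs, the vertices $v_i$ form a set of dimension at least $e$. This is clear for $e=0$. For $e>0$, some $u\in U_{n/2}$ is a point of disagreement for at least $n/(2w+2)$ vertices of the first half. All vertices of the second half agree with $h_X$ at $u$. Subsequences inherit the defining properties, so both groups have dimension at least $e-1$. As $u$ separates the groups, the claim follows.

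So the process stops with fewer than $(2w+2)^{d+1}$ pairs. If no next vertex exists, the union of the $U_i$ gives (1). If no next set exists, the chosen vertices give (2). ∎

For each $X$ fix one outcome, and let the set belonging to the other outcome be empty.

**Lemma 5.3.** *One can assign to each $L\subseteq V$ a set $\operatorname{Rep}(L)$ of at most $p(|L|+p+1)^d$ vertices and a function $\delta_L\colon V\to\{0,\dots,d\}$ so that the following holds for $L\subseteq L'$.*

1. *$\delta_{L'}(v)\le\delta_L(v)$ for every $v$.*
2. *If $\delta_{L'}(v)=\delta_L(v)$ and $\operatorname{rank}M[\operatorname{Rep}(L),A]\le w$, then $M[v,L'\cap A]$ lies in the row space of $M[\operatorname{Rep}(L),L'\cap A]$.*

*Proof.* Let $\mathcal X(L)$ be the least family that contains $V$ and, with each $X$, all nonempty sets $X^u$ for $u\in L\cup T_X$. Since the dimension drops at each step, it has at most $(|L|+p+1)^d$ members. Put
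$$\operatorname{Rep}(L)=\bigcup_{X\in\mathcal X(L)}R_X,\qquad \delta_L(v)=\min\{\dim X: v\in X\in\mathcal X(L)\}.$$
The first assertion holds because $\mathcal X(L)\subseteq\mathcal X(L')$.

For the second, let $X$ attain $\delta_L(v)$. Then $v$ agrees with $h_X$ on $L'\cup T_X$, since otherwise some $X^u$ would show $\delta_{L'}(v)<\delta_L(v)$. So $X$ has the second outcome of Lemma 5.2. It suffices to show that $h_X|_A$ lies in the row space $W$ of $M[\operatorname{Rep}(L),A]$.

Let $Z$ be a column basis of this matrix. Restriction to $Z$ is a bijection $W\to\mathbb F_2^Z$, so a unique $f\in W$ agrees with $h_X$ on $Z$. For any $u\in A$, some vertex of $R_X$ agrees with $h_X$ on $Z\cup\{u\}$. Its row on $A$ must be $f$, so $f(u)=h_X(u)$. ∎

## 6 Winning strategy

### 6.1 Error digraphs

Let $A,J\subseteq V$. Let $W$ be the row space of $M[J,A]$, and let $I\subseteq A$ be a column basis of that matrix. For $v\in A$, let $f_v$ be the unique element of $W$ that agrees with $v$ on $I$. The *error digraph* $D(A,J)$ has vertex set $A$ and adjacency matrix
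$$D(v,u)=M(v,u)+f_v(u).$$
It may have loops. It depends on the choice of $I$, which is arbitrary. Note that $D+M[A,A]$ has rank at most $|I|$.

Put
$$T_j=4\ell w(2m)^{\ell-j},\qquad N_j=(3m)^{\ell-j}(2\ell w+2)^{2d}.$$

**Lemma 6.1.** *Let $0\le j\le\ell$. Suppose that the game is in position $A$ and that $\operatorname{rank}M[J,A]\le jw$. Within $T_j$ rounds, Flipper can either win or reach a position $A'$ and name a set $L\subseteq A$ with $|L|\le N_j$ such that every $z\in A'$ has a directed path of length at most $j$ to $L$ in $D(A,J)$.*

*Proof.* We use downward induction on $j$. Write $D=D(A,J)$ and $F(v,u)=f_v(u)$.

**Base case: $j=\ell$.** Partition $A$ according to neighborhoods in $I$ and in a row basis of $M[J,A]$. There are at most $(2\ell w+1)^d$ classes, and $F$ is constant on each product of two classes.

Consider an ordered pair of classes $(X,Y)$ with $F(X,Y)\ne F(Y,X)$. Each $x\in X$ and $y\in Y$ are joined by exactly one arc. Choose $y^*\in Y$ with the largest number of in-neighbors in $X$. Suppose $x\to y$ is an arc from $X$ to $Y$, but $x\not\to y^*$. By maximality, some $x'\in X$ is an in-neighbor of $y^*$ and not of $y$. Then $x\to y\to x'\to y^*$.

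Let $L^*$ consist of all the vertices $y^*$. Call $v$ *good* if every arc $v\to u$ has a reverse arc. We have shown that every other vertex reaches $L^*$ in at most three steps.

Two good vertices satisfy $F(v,u)=F(u,v)$. So we can define a symmetric matrix by
$$F'(v,u)=\begin{cases}F(v,u)&\text{if $v$ is good,}\\ F(u,v)&\text{if $u$ is good,}\\ 0&\text{otherwise.}\end{cases}$$
The good rows have rank at most $\ell w$, and so do the remaining rows. Flipper probes the rank-$2\ell w$ flip $H$ of $G[A]$ given by $F'$, obtaining a center $c$. Put $L=L^*\cup\{c\}$.

Every surviving $z$ has an $H$-path of length at most $r$ to $c$. Each $H$-neighbor of a good vertex is an out-neighbor of it in $D$. So the path is a directed path in $D$ up to $c$ or up to its first vertex that is not good. In both cases $z$ reaches $L$ within $r+2$ steps.

**Inductive step: from $j$ to $j-1$.** Now $\operatorname{rank}M[J,A]\le(j-1)w$. Put $L_0=\emptyset$. For $i=1,\dots,m$, Flipper does the following.

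1. He cuts off $\operatorname{Rep}(L_{i-1})$, reaching a position $A_i$. For $J_i=J\cup\operatorname{Rep}(L_{i-1})$ we then have $\operatorname{rank}M[J_i,A_i]\le jw$. Let $D_i=D(A_i,J_i)$, with row space $W_i$ and column basis $I_i$.
2. He applies the induction hypothesis to $A_i$ and $J_i$, obtaining a set $L_i'$. He puts $L_i=L_{i-1}\cup L_i'\cup I_i$.

Finally he cuts off $L_m$, obtaining a position $A'$ and sets $B_0,\dots,B_\ell$. For $s<\ell$, let $Z_s$ be a column basis of $D[B_s\cap A,\,A\setminus B_{s+1}]$. Its size is at most $w+(j-1)w$. He names
$$L=L_m\cup Z_0\cup\dots\cup Z_{\ell-1}.$$
We have $|L|\le m(N_j+\ell w)+\ell^2w\le N_{j-1}\le N$. In particular, every set that was cut off has size at most $N^*$. The number of rounds is at most $m(T_j+2w)+2w\le T_{j-1}$.

Fix $z\in A'$. Let $Q_s$ be the set of vertices reachable from $z$ in $D$ within $s$ steps, with $Q_{-1}=\emptyset$. Suppose for a contradiction that $Q_{j-1}\cap L=\emptyset$.

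**Claim 6.2.** *$\operatorname{rank}M[Q_{j-1},L_m]\le w$.*

*Proof of the claim.* We show by induction that $Q_s\subseteq B_s$ for $s\le j-1$. We have $z\in B_0$. Let $s\le j-2$ and $v\in Q_s$. Then $v$ has no arc to $Z_s\subseteq L$. So its row in $D[B_s\cap A,A\setminus B_{s+1}]$ is zero, and all its out-neighbors lie in $B_{s+1}$. The claim follows since $L_m\subseteq V\setminus B_j$. ◁

**Claim 6.3.** *For some $i\in[m]$, no vertex of $Q_{j-1}\cap A_i$ has a $D_i$-arc to $L_i$.*

*Proof of the claim.* Choose a row basis $S\subseteq Q_{j-1}$ of $M[Q_{j-1},L_m]$. The sum $\sum_{v\in S}\delta_{L_i}(v)$ is nonincreasing in $i$ and lies between $0$ and $dw$. Since $m=dw+1$, there is $i$ with $\delta_{L_i}(v)=\delta_{L_{i-1}}(v)$ for all $v\in S$.

By Lemma 5.3, each $v\in S$ agrees on $L_i\cap A_i$ with an element of $W_i$. By linearity, so does each $v\in Q_{j-1}$. As $I_i\subseteq L_i\cap A_i$, for $v\in A_i$ this element is the prediction used in $D_i$. So that prediction makes no error on $L_i\cap A_i$. ◁

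Fix this $i$, and let $v\in Q_{j-2}\cap A_i$. Then $v$ has no $D$-arc to $I_i\subseteq L$. So $f_v|_{A_i}$, which belongs to $W_i$, agrees with $v$ on $I_i$. Hence $D$ and $D_i$ use the same prediction for $v$ on $A_i$, and every $D_i$-arc leaving $v$ is a $D$-arc.

Consequently, every $D_i$-path of length at most $j-1$ from $z$ stays in $Q_{j-1}$. It avoids $L_i$, and by Claim 6.3 no further arc enters $L_i$. But the induction hypothesis gives a $D_i$-path of length at most $j$ from $z$ to $L_i'\subseteq L_i$. This is a contradiction. ∎

### 6.2 Finalizing the argument

Apply Lemma 6.1 with $j=0$, $A=V$ and $J=\emptyset$. Unless Flipper has won, the arena now lies in a set $L$ of size at most $N$. He cuts off $L$. The arena cannot become disjoint from $L$, so he wins. The total number of rounds is at most
$$T_0+2w=4\ell w(2dw+2)^{\ell}+2w=(rdk)^{O(r)}.$$
This proves Theorem 1.3. ∎

# Part III. Separation in graphs without grids

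In this part we prove Theorem 1.4. Section 7 shows how to find grids, count neighborhoods and choose flips. Section 8 combines these tools.

## 7 Three tools

### 7.1 Grids from random walks

Say that a $\sigma$-walk $(v_0,\dots,v_\ell)$ *touches* a $\sigma$-walk $(v_0',\dots,v_\ell')$ if $M(v_{s-1},v_s')=\sigma_s$ for some $s$.

**Lemma 7.1.** *Let $\sigma\in\mathbb F_2^\ell$ with $\ell\ge1$, and let $x,y$ be independent random vertices. Let $P$ be a random object that is either undefined or a $\sigma$-walk from $x$ to $y$, and is defined with probability at least $\alpha>0$. Let $P'$ be an independent copy. If*
$$\Pr[P,P'\text{ are defined and }P\text{ touches }P']\le\frac{\alpha^5}{400t^8},$$
*then $G$ has a grid of depth $\ell$ and order $t$.*

*Proof.* Let $N=\lceil12t^4/\alpha^2\rceil$. Sample $x_1,\dots,x_N$ and $y_1,\dots,y_N$ independently. Then sample each $P_{ij}$ independently from the law of $P$ given $(x_i,y_j)$. For $i\ne i'$ and $j\ne j'$, the objects $P_{ij}$ and $P_{i'j'}$ are independent copies of $P$.

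Keep the pair $(i,j)$ if $P_{ij}$ is defined and touches no such $P_{i'j'}$. The expected number of kept pairs is at least $\alpha N^2-\alpha^5N^4/(400t^8)\ge\alpha N^2/2$. Fix an outcome with this many, and view the kept pairs as a bipartite graph.

We use dependent random choice [FS11]. The common neighborhood of two independent random right indices has expected size at least $\alpha^2N/4\ge3t^4$. In expectation it contains at most $t^4$ pairs with fewer than $t^2$ common neighbors. Deleting one index from each such pair, we find distinct left indices $i_1,\dots,i_t,i_1',\dots,i_t'$, any two of which have at least $t^2$ common neighbors. Choose distinct common neighbors $j_{pq}$ of $i_p$ and $i_q'$.

Let $W_{pq}$ be $P_{i_pj_{pq}}$ followed by the reverse of $P_{i_q'j_{pq}}$. Let $V_s$ be the set of $s$th vertices of these walks, and use the signs $\sigma$ followed by their reverse.

First halves with different $p$ do not touch. So the vertices $a_p=x_{i_p}$ are distinct, and a walk traced backwards through the layers from $c_{pq}=y_{j_{pq}}$ must arrive at $a_p$. The same holds for the second halves and $b_q=x_{i_q'}$. This is a grid. ∎

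### 7.2 Counting neighborhoods

The Sauer–Shelah bound $|Y|^d$ would cost another factor of $d$ in the final exponent. The next lemma avoids this. Like the proof of almost linear neighborhood complexity in [DEM+24], it combines sampling with induction on the dimension.

**Lemma 7.2.** *Suppose $G$ has no grid of depth $2$ and order $t$. For nonempty $X,Y\subseteq V$, the matrix $M[X,Y]$ has at most*
$$|Y|^6\big(C_0t^8\log_2(2|Y|)\big)^{\dim X}$$
*distinct rows, where $C_0$ is an absolute constant.*

*Proof.* We use induction on $\dim X$. We may assume that the rows of $M[X,Y]$ are distinct and $|X|\ge2$, so that $\dim X\ge1$. Put $h=h_X$ and $E_v=\{y\in Y:M(v,y)\ne h(y)\}$. At most one $E_v$ is empty. So for some integer $s\ge1$, a set $X'$ of at least $|X|/(2\log_2(2|Y|))$ vertices satisfies $s\le|E_v|<2s$.

Put each element of $Y$ into $Z$ independently with probability $1/(2s)$. Each $v\in X'$ has $|E_v\cap Z|=1$ with probability at least $1/(2e)>1/6$. Also $|Z|>6|Y|/s$ with probability at most $1/12$. So we can fix $Z$ with $|Z|\le6|Y|/s$ such that the sets
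$$X_z=\{v\in X':E_v\cap Z=\{z\}\}\qquad(z\in Z)$$
together contain at least $|X'|/12$ vertices.

Put $Y_z=\bigcup_{v\in X_z}E_v$. The rows of $M[X_z,Y_z]$ are distinct, and $\dim X_z<\dim X$ by (1). By induction it suffices to prove
$$\sum_{z\in Z}(|Y_z|/|Y|)^6=O(t^8). \tag{3}$$

Suppose that $m\geq 1$ vertices $z$ have $|Y_z|\ge\alpha|Y|$. There are $b,b'\in\mathbb F_2$ and a set $Z'$ of at least $m/4$ of them such that, for $z\in Z'$, we have $h(z)=b$ and $h=b'$ on at least half of $Y_z$.

Choose $z\in Z'$ and $y\in Y$ uniformly and independently. If $y\in Y_z$ and $h(y)=b'$, let $P=(z,v,y)$ for some $v\in X_z$ with $y\in E_v$. This is a $(b+1,b'+1)$-walk, and it is defined with probability at least $\alpha/2$.

If $(z,v,y)$ touches an independent copy $(z',v',y')$, then $z\in E_{v'}$ or $y'\in E_v$. The first event forces $z=z'$ and has probability at most $4/m$. The second has probability at most $2s/|Y|\le12/m$. Lemma 7.1 now gives $m=O(t^8\alpha^{-5})$. Summing over dyadic values of $\alpha$ proves (3). ∎

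### 7.3 A flip for a partition

The following is a low-rank form of the metric conversion lemma of [BBE+25].

**Lemma 7.3.** *For every partition $\mathcal P$ of $V$ there is a rank-$4|\mathcal P|^2$ flip $H$ of $G$ with the following property. For each edge $xy$ of $H$, there are $x'$ in the part of $x$ and $y'$ in the part of $y$ such that*
$$M(x,y')=M(x',y')=M(x',y)\ne M(x,y).$$

*Proof.* Fix parts $X,Y$, possibly equal. Call $(x,y)\in X\times Y$ *$b$-joined* if $M(x,y')=M(x',y')=M(x',y)=b$ for some $x'\in X$ and $y'\in Y$. We find a matrix $F_{XY}$ of rank at most two such that $(x,y)$ is $F_{XY}(x,y)$-joined whenever $M(x,y)\ne F_{XY}(x,y)$.

Suppose first that every nonzero row of $M[X,Y]$ is $1$-joined to every nonzero column. Then let $F_{XY}(x,y)=1$ exactly when row $x$ and column $y$ are both nonzero.

Otherwise there are $v,v'\in X$ and $u,u'\in Y$ with $M(v,u')=M(v',u)=1$ such that $(v,u)$ is not $1$-joined. Then no row is $1$ at both $u$ and $u'$, and no column is $1$ at both $v$ and $v'$. In particular $M(v,u)=M(v',u')=0$. Put
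$$F_{XY}(x,y)=M(x,u')M(v,y)+M(x,u)M(v',y).$$
If this is $1$, then $(x,y)$ is $1$-joined through $(v,u')$ or $(v',u)$. If it is $0$, both products vanish. Then $M(x,u)=M(v,y)=0$ or $M(x,u')=M(v',y)=0$. So $(x,y)$ is $0$-joined through $(v,u)$ or $(v',u')$.

Finally, put $F(x,y)=F_{XY}(x,y)F_{YX}(y,x)$ for $x\in X$ and $y\in Y$. This matrix is symmetric and has rank at most four on each block. Each entry equals one of its two factors. Since $M$ is symmetric, the flip given by $F$ has the required property. ∎

## 8 Proof of Theorem 1.4

Let $C$ be a sufficiently large absolute integer, and put
$$\tau=2Rdt,\qquad \varepsilon=\tau^{-C},\qquad Q=\varepsilon^{-8dR},\qquad n=10Q^4.$$
Fix $L\subseteq V$ with $|L|\ge2$. We construct flips $H_1,\dots,H_n$ of rank $\tau^{O(dR)}$ and show that, in one of them, every $R$-ball contains at most half of $L$. If $|L|<10$ we can simply isolate $L$, so assume $|L|\ge10$. Suppose for a contradiction that each $H_i$ fails.

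### 8.1 Collecting paths

We work in $n$ stages. Each stage creates at most $|L|^2$ *records*. A record is a tuple of at most $7R$ vertices, labeled by its stage. It *distinguishes* two vertices if one of its entries is adjacent to exactly one of them.

At stage $i$, let $\Delta(v,v')$ be the number of earlier records that distinguish $v$ and $v'$. This is a pseudometric. Choose a maximal set $U$ with pairwise distances greater than $|L|^2/2$. It yields a partition $\mathcal P_i$ of $V$ into $|U|$ parts, each of $\Delta$-diameter at most $|L|^2$.

**Claim 8.1.** *$|\mathcal P_i|\le\tau^{O(dR)}$.*

*Proof of the claim.* Assume $|U|\ge2$. A uniformly random earlier record distinguishes a given pair in $U$ with probability greater than $1/(2n)$. So some $\lceil4n\ln|U|\rceil$ records distinguish all pairs. Let $Y$ be the set of their entries.

The Sauer–Shelah lemma gives $\ln|U|\le d\ln(|Y|+1)$. Hence $|Y|=O(Rnd\ln(|Y|+1))$, and so $|Y|\le Q^{O(1)}$. Lemma 7.2 now gives $|U|\le Q^{O(1)}\tau^{O(d)}$. ◁

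Let $H_i$ be the flip given by Lemma 7.3 for $\mathcal P_i$. Some $R$-ball of $H_i$ contains more than half of $L$. So at least $|L|^2/5$ ordered pairs $(a,b)$ of distinct vertices of $L$ are joined in $H_i$ by a path $a=v_0,\dots,v_\lambda=b$ with $\lambda\le2R$.

For each such pair create one record $\omega$, with ends $a(\omega)=a$ and $b(\omega)=b$. It lists the path and, for each of its edges $xy$, the vertices $x',y'$ from Lemma 7.3. Call the positions of $x$ and $x'$ *twins*, and likewise those of $y$ and $y'$. Entries at twin positions lie in one part of $\mathcal P_i$.

The *shape* of a record consists of $\lambda$ and the values $M(v_{s-1},v_s)$. There are fewer than $2^{2R+1}$ shapes. After the last stage, retain only the records of the most frequent shape. At least $2^{-2R-4}n|L|^2$ remain.

### 8.2 A homogeneous expanding subfamily

For a nonempty set $\Omega$ of retained records, let $A$ and $B$ be its sets of first and last ends, and let $X_s$ be its set of entries at position $s$. Put
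$$\rho=\frac{|\Omega|}{n|L|^2},\qquad\gamma=\frac{|A||B|}{|L|^2},\qquad\Phi(\Omega)=\rho\,\gamma^{-3/4}\,\varepsilon^{\sum_s\dim X_s}.$$
Fix $\Omega$ maximizing $\Phi$. The last factor plays the role of the descent to good sets in [MS14].

The set of all retained records has potential at least $2^{-2R-4}\varepsilon^{7dR}\ge1/Q$. So $\rho\gamma^{-3/4}\ge1/Q$. Since $\rho\le\gamma\le1$, we get $\rho\ge Q^{-4}$ and $\rho/\gamma\ge1/Q$. In particular,
$$|\Omega|\ge10|L|^2. \tag{4}$$

Let $\nu$ be the uniform distribution on $\Omega$. Treat $A$ and $B$ as disjoint copies, and write $\pi$ for the marginal of $\nu$ on either. For $S\subseteq A$ and $T\subseteq B$, write $\nu(S,T)$ for the probability that $a(\omega)\in S$ and $b(\omega)\in T$.

Maximality gives $\nu(S,T)\le\big(|S||T|/(|A||B|)\big)^{3/4}$. Taking $S=A\setminus\{a\}$ and $T=B$ shows $\pi(a)\ge3/(4|A|)$, and likewise on $B$. Also $\nu(a,b)\le n/|\Omega|\le Q/(|A||B|)$. Therefore
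$$\nu(S,T)\le2\big(\pi(S)\pi(T)\big)^{3/4},\qquad \nu(a,b)\le2Q\,\pi(a)\pi(b). \tag{5}$$

Write $\omega_s$ for the entry of $\omega$ at position $s$, and put $g_s=h_{X_s}$. By (1) and maximality,
$$\nu\{\omega:M(\omega_s,u)\ne g_s(u)\}\le\varepsilon\qquad\text{for all $s$ and all }u\in V. \tag{6}$$

Let $\omega,\omega'$ be independent with law $\nu$, and let $s,x$ be positions. By (6), $M(\omega_s,\omega_x')$ equals each of $g_s(\omega_x')$ and $g_x(\omega_s)$ with probability at least $1-\varepsilon$. The latter two variables are independent. So there is a constant $e(s,x)\in\mathbb F_2$ with
$$\Pr[g_s(\omega_x')\ne e(s,x)]\le2\varepsilon,\qquad\Pr[M(\omega_s,\omega_x')\ne e(s,x)]\le3\varepsilon. \tag{7}$$
The second inequality implies $e(s,x)=e(x,s)$.

**Claim 8.2.** *If $s,s'$ are twins, then $e(s,x)=e(s',x)$ for every position $x$.*

*Proof of the claim.* Otherwise $\omega'$ distinguishes $\omega_s$ and $\omega_{s'}$ with probability at least $1-6\varepsilon$. By (4), each stage has measure at most $1/10$. So $\omega'$ comes from an earlier stage than $\omega$ with probability at least $9/20$. Both events thus hold with probability greater than $1/10$.

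For fixed $\omega$, however, the choice of the partitions allows at most $|L|^2\le|\Omega|/10$ such records $\omega'$. ◁

Consider an edge $xy$ of the recorded path, with its detour $x,y',x',y$. By Claim 8.2, the four pairs of positions involved have the same value of $e$. By Lemma 7.3, either the direct step or all three steps of the detour have the opposite value in $M$. Which case occurs is determined by the shape.

We thus obtain positions $s_0,\dots,s_\ell$, with $1\le\ell\le6R$, such that every $\omega\in\Omega$ gives a $\sigma$-walk
$$W(\omega)=(\omega_{s_0},\dots,\omega_{s_\ell})\ \text{ from $a(\omega)$ to $b(\omega)$},\qquad\sigma_i=e(s_{i-1},s_i)+1.$$

Independent walks of this kind rarely touch. But the pairs of their ends may have density as small as $1/Q$, which is too small for Lemma 7.1. We increase this density by concatenating walks.

A *step* from $a\in A$ chooses a uniform record of $\Omega$ with first end $a$ and moves to its last end. Steps from $B$ are symmetric. For a probability distribution $\xi$ on $A$ or $B$, put $\|\xi\|=\max_{S\neq\emptyset}\xi(S)/\pi(S)^{3/4}$.

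**Claim 8.3.** *If one step turns $\xi$ into $\xi'$, then $\|\xi'\|\le9\|\xi\|^{1/3}$.*

*Proof of the claim.* By symmetry, let $\xi$ be a distribution on $A$. Put $K=\|\xi\|$ and $S_x=\{a:\xi(a)>x\pi(a)\}$. From $x\pi(S_x)\le\xi(S_x)\le\min(1,K\pi(S_x)^{3/4})$ we get $\pi(S_x)\le\min(1/x,(K/x)^4)$. By (5),
$$\xi'(T)=\int_0^\infty\nu(S_x,T)\,dx\le2\pi(T)^{3/4}\left(\int_0^{K^{4/3}}x^{-3/4}dx+\int_{K^{4/3}}^\infty\frac{K^3}{x^3}\,dx\right)=9K^{1/3}\pi(T)^{3/4}.$$
◁

### 8.3 Choosing a scale

For $0\le i<\ell$ and $u\in V$, define the *hub*
$$Y(i,u)=\{\omega\in\Omega:M(\omega_{s_i},u)\ne g_{s_i}(u)\}.$$
By (6), every hub has measure at most $\varepsilon$.

Call $\omega$ *regular* if $g_{s_{i-1}}(\omega_{s_i})\ne\sigma_i$ for all $i\in[\ell]$. By (7), the other records have total measure at most $12R\varepsilon$. From the definitions,
$$\omega'\text{ regular and }M(\omega_{s_{i-1}},\omega'_{s_i})=\sigma_i\quad\Longrightarrow\quad\omega\in Y(i-1,\omega'_{s_i}). \tag{8}$$
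Taking $\omega=\omega'$ shows that every regular record lies in a hub.

Partition the regular records into *cells* greedily. Each time, choose a hub containing the most remaining regular records, and make these records a cell. The sizes of the cells are nonincreasing.

Let $I=\lceil\log_2(8dR)\rceil$. For $0\le j\le I$, put $\beta_j=\varepsilon^{2^j}$ and let $\Omega_j$ be the union of the cells of measure at most $\beta_j$. Put $\Omega_{I+1}=\emptyset$. The greedy choice ensures
$$\nu(Y\cap\Omega_j)\le\beta_j\qquad\text{for every hub }Y. \tag{9}$$

The set $\Omega_0$ contains all regular records. Since $17^{I+1}=\tau^{O(1)}$ and $C$ is large, $\nu(\Omega\setminus\Omega_0)<17^{-I-1}$. Choose the least $j\in\{0,\dots,I\}$ with $\nu(\Omega\setminus\Omega_{j+1})\ge17^{j-I}$, and put
$$\Omega^*=\Omega_j\setminus\Omega_{j+1},\qquad\mu=\nu(\Omega^*),\qquad\beta=\beta_j.$$
Then
$$\mu\ge17^{-I-1},\qquad\nu(\Omega\setminus\Omega_j)\le\mu/16. \tag{10}$$
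The set $\Omega^*$ is a union of cells. If $j<I$, each of them has measure greater than $\beta^2$. If $j=I$, then $Q\le1/\beta$.

### 8.4 Finalizing the argument

Choose $\omega^0$ uniformly from $\Omega^*$, and $\omega^1$ uniformly from its cell. Starting at $b(\omega^1)$, make four steps, using records $\omega^2,\dots,\omega^5$. Put $x=a(\omega^0)$ and $y=b(\omega^5)$.

Let $Y(i,u)$ be the hub from which the cell of $\omega^0$ was formed. Build a walk from $x$ to $y$ as follows:

- follow $W(\omega^0)$ up to index $i$;
- go to $u$, and then to the vertex of index $i$ on $W(\omega^1)$;
- follow the rest of $W(\omega^1)$;
- traverse $W(\omega^2),\dots,W(\omega^5)$, alternately backwards and forwards.

Its length is $5\ell+2\le32R$. Both moves at $u$ have sign $g_{s_i}(u)+1$. So the signs of the walk are determined by its *type* $(i,g_{s_i}(u))$, and there are at most $2\ell$ types.

**The records stay in $\Omega_j$.** The records $\omega^0$ and $\omega^1$ are uniform on $\Omega^*$. Resampling a record given one of its ends preserves $\nu$. Hence each of the six records has law at most $\nu/\mu$. By (10), all six lie in $\Omega_j$ with probability at least $3/4$.

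**The ends are nearly independent.** Condition on $x$. The law of $a(\omega^2)$ is then at most $2\beta^{-2}\pi$. For $j<I$, this holds because the conditional law of $\omega^1$ is at most $\nu/\beta^2$. For $j=I$, it follows from the second inequality of (5).

Three applications of Claim 8.3 show that the conditional law $\xi_x$ of $y$ satisfies $\|\xi_x\|\le54\beta^{-2/27}$. Put
$$K=1296\,\beta^{-8/81}.$$
The set $\{y:\xi_x(y)>K\pi(y)\}$ has $\pi$-measure at most $1/K$. Its $\xi_x$-measure is therefore at most $\|\xi_x\|K^{-3/4}\le1/4$.

So for some fixed type, the following event $\mathcal E$ has probability at least $1/(4\ell)$: the walk has this type, all six records lie in $\Omega_j$, and $\xi_x(y)\le K\pi(y)$.

**Independent walks rarely touch.** Take two independent runs, both in $\mathcal E$, and suppose the first touches the second at a given index. Then a specified record of one run lies in a hub determined by the other run. For the two moves at $u$, this is the definition of a hub. For all other moves it follows from (8), with the runs exchanged on the reversed segments. By (9), this has probability at most $\beta/\mu$. So the probability that both runs lie in $\mathcal E$ and the first touches the second is at most $32R\beta/\mu$.

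**Extracting the grid.** Now sample $x$ with its law above, and independently sample $y$ with law $\pi$. If $\xi_x(y)\le K\pi(y)$, then with probability $\xi_x(y)/(K\pi(y))$ sample a run conditioned on having ends $x,y$. Let $P$ be its walk if the run lies in $\mathcal E$. In all other cases leave $P$ undefined.

The defined outcomes have exactly $1/K$ times the law of the original run restricted to $\mathcal E$. So $P$ is defined with probability at least $\alpha=1/(24RK)$, and it touches an independent copy with probability at most $32R\beta/\mu$. Finally,
$$\frac{32R\beta}{\mu}\cdot\frac{400t^8}{\alpha^5}\le\tau^{O(1)}\beta^{41/81}\le\tau^{O(1)}\varepsilon^{41/81},$$
where the constant in $O(1)$ does not depend on $C$. For large $C$ this is at most $1$.

Lemma 7.1 then gives a grid of order $t$ and depth at most $32R$, a contradiction. Hence in some $H_i$ every $R$-ball contains at most half of $L$. This proves Theorem 1.4, and with it Theorem 1.2. ∎

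## References

[BBE+25] É. Bonnet, S. Braunfeld, I. Eleftheriadis, C. Geniet, N. Mählmann, M. Pilipczuk, W. Przybyszewski, S. Toruńczyk. Separability properties of monadically dependent graph classes. ICALP 2025. arXiv:2505.11144.

[BL21] S. Braunfeld, M. C. Laskowski. Characterizations of monadic NIP. *Trans. Amer. Math. Soc. Ser. B* 8, 2021.

[BS85] J. T. Baldwin, S. Shelah. Second-order quantifiers and the complexity of theories. *Notre Dame J. Formal Logic* 26, 1985.

[DDM+26] K. Drabik, M. Dumas, N. Mählmann, W. Przybyszewski, S. Toruńczyk. Flips and merge-width in sparse graphs. arXiv:2602.12926.

[DEM+24] J. Dreier, I. Eleftheriadis, N. Mählmann, R. McCarty, M. Pilipczuk, S. Toruńczyk. First-order model checking on monadically stable graph classes. FOCS 2024. arXiv:2311.18740.

[DMST23] J. Dreier, N. Mählmann, S. Siebertz, S. Toruńczyk. Indiscernibles and flatness in monadically stable and monadically NIP classes. ICALP 2023. arXiv:2206.13765.

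[DMT26] J. Dreier, N. Mählmann, S. Toruńczyk. First-order model checking on monadically dependent graph classes. arXiv:2611.08143.

[Ele26] I. Eleftheriadis. Flip-packability: uniform characterisations of tame graph classes. arXiv:2609.33705.

[FS11] J. Fox, B. Sudakov. Dependent random choice. *Random Structures Algorithms* 38, 2011.

[GKR+18] M. Grohe, S. Kreutzer, R. Rabinovich, S. Siebertz, K. Stavropoulos. Coloring and covering nowhere dense graphs. *SIAM J. Discrete Math.* 32, 2018.

[GKS17] M. Grohe, S. Kreutzer, S. Siebertz. Deciding first-order properties of nowhere dense graphs. *J. ACM* 64, 2017.

[GMM+23] J. Gajarský, N. Mählmann, R. McCarty, P. Ohlmann, M. Pilipczuk, W. Przybyszewski, S. Siebertz, M. Sokołowski, S. Toruńczyk. Flipper games for monadically stable graph classes. ICALP 2023. arXiv:2301.13735.

[HLM21] S. Hanneke, R. Livni, S. Moran. Online learning with simple predictors and a combinatorial characterization of minimax in 0/1 games. COLT 2021.

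[Hod93] W. Hodges. *Model Theory*. Cambridge University Press, 1993.

[Lit88] N. Littlestone. Learning quickly when irrelevant attributes abound: a new linear-threshold algorithm. *Machine Learning* 2, 1988.

[MS14] M. Malliaris, S. Shelah. Regularity lemmas for stable graphs. *Trans. Amer. Math. Soc.* 366, 2014.

[MS26] N. Mählmann, S. Siebertz. Existential positive transductions of sparse graphs. arXiv:2601.15890.

[OPPT23] P. Ohlmann, M. Pilipczuk, W. Przybyszewski, S. Toruńczyk. Canonical decompositions in monadically stable and bounded shrubdepth graph classes. ICALP 2023. arXiv:2303.01473.

[PT25] W. Przybyszewski, S. Toruńczyk. Flipping and forking. arXiv:2505.16745.
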